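\documentclass{article}
\usepackage[a4paper,margin=.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathbf{u}}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\title{Weakly Contractive Reaction Networks:\\ Classification and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duvall, Al-Radhawi, Jatkar and Sontag proved that a reaction network is weakly contractive for all monotone kinetics if it is strongly connected and its stoichiometric matrix has a certain factorization. We prove the converse for reversible networks: once parallel reactions are merged, the factorization is also necessary. For networks that have the factorization, we replace strong connectivity by a necessary and sufficient determinant condition. We then show that no effective classification extends to irreversible networks. Weak contractivity is undecidable, even for conservative, strongly connected networks of a fixed size. As a consequence, some weakly contractive networks admit no polyhedral contraction norm.
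\end{abstract}

\section{Introduction}

The stoichiometry of a biochemical network is usually known far better than its rate laws. One therefore looks for conclusions that hold for all monotone kinetics. Weak contractivity is among the strongest: the distance between any two trajectories in a stoichiometric class strictly decreases.

Several methods certify properties of this kind. Piecewise linear Lyapunov functions were developed in \cite{BG14,AA16}, and \cite{AAS} derives non-expansivity from them. In \cite{BG14,BDG} the search for such a function is reduced to the boundedness of a matrix semigroup, and \cite{BG17} shows that, when the function exists, asymptotic stability amounts to structural nonsingularity. Duvall \cite{Duv} characterizes the norms in which a network is non-expansive, gives a procedure that searches for one, and shows that strong connectivity upgrades non-expansivity to weak contractivity. These methods treat one network at a time. An explicit class was found by Duvall, Al-Radhawi, Jatkar and Sontag \cite{DAJS}. It unifies several earlier global convergence theorems, and its authors ask which further matrices give weakly contractive systems.

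We answer that question for reversible networks, and show that for general networks it has no algorithmic answer.

\subsection{Main results}

Let $\mathcal N$ consist of the $\{-1,0,1\}$-matrices in which either every column or every row has at most two nonzero entries. Let $\mathcal P$ consist of the real matrices with no zero column and at most one nonzero entry per row. Theorem~1 of \cite{DAJS} says that a non-catalytic network is weakly contractive if its $\mathcal{RI}$-graph is strongly connected and its stoichiometric matrix is $\Gamma=PND$, with $P\in\mathcal P$, $N\in\mathcal N$ and $D$ positive diagonal.

We call $\Gamma$ \emph{factorizable} if
\[
\Gamma=PNQ,\qquad P\in\mathcal P,\quad N\in\mathcal N,\quad Q^t\in\mathcal P .
\]
The factor $Q$ only accounts for parallel reaction vectors. When there are none, this is the class of \cite{DAJS}. Put
\[
J_0=-\sum_{(i,j)}\frac{\Gamma_je_i^t}{\Gamma_{ij}},
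\]
where $\Gamma_j$ is the $j$th column and the sum runs over the pairs for which species $i$ influences the rate of reaction $j$. As in \cite{DAJS}, networks are non-catalytic and connected. Section~\ref{sec:background} gives the remaining definitions.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(a)] A reversible network is weakly contractive if and only if it is non-expansive, and this happens if and only if $\Gamma$ is factorizable.
\item[(b)] Any network with factorizable $\Gamma$ is non-expansive. It is weakly contractive if and only if $J_0$ is invertible on $\im\Gamma$, and then one polyhedral norm works for all kinetics. Strong connectivity of the $\mathcal{RI}$-graph implies this invertibility.
\end{enumerate}
\end{thm}

Part (b) contains the theorem of \cite{DAJS}. Part (a) excludes every norm when $\Gamma$ is not factorizable, including norms tailored to the kinetics and to the stoichiometric class. One would like a similar description without reversibility. None exists.

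\begin{thm}\label{thm:undecidable}
No algorithm decides whether a network with rational stoichiometric matrix is weakly contractive, or whether it is non-expansive. This remains true for conservative networks with strongly connected $\mathcal{RI}$-graph, $58$ species and $218$ irreversible reactions, of which one has two reactants and all others have one.
\end{thm}

\begin{cor}\label{cor:nopoly}
There is a conservative network that is weakly contractive in a norm independent of the kinetics, but for which no polyhedral norm, and indeed no semialgebraic norm, is non-expansive for all kinetics.
\end{cor}

Here is an outline of the proofs. Each influence of a species on a reaction defines a projection, and contractivity depends on whether these projections generate a bounded semigroup. For a reversible network, a row and a column that both have three essentially different entries produce a product whose powers are unbounded. For irreversible networks we encode Post's correspondence problem. Boundedness is undecidable for general matrix semigroups \cite{BT}, and Kozyakin \cite{Koz} showed that stability of desynchronized linear systems has no semialgebraic criterion. These results do not apply directly, because our generators are projections of corank one whose signs are dictated by the chemistry. Each of them moves the content of a single species, and they act in arbitrary order. The main work is to force them to act in step.

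\subsection{Two examples}

Let a ligand $X$ be produced from a precursor and then bind a receptor:
\[
X_0\to X,\qquad X+E\rightleftharpoons C .
\]
The $\mathcal{RI}$-graph is not strongly connected. However, $\Gamma\in\mathcal N$, $J_0\Gamma_1=-\Gamma_1+\Gamma_2$ and $J_0\Gamma_2=-3\Gamma_2$. By Theorem~\ref{thm:main}(b) the network is weakly contractive.

Next, let three receptors compete for $X$, and let one complex recruit an adaptor:
\[
X+E_k\rightleftharpoons C_k\quad(k=1,2,3),\qquad C_1+F\rightleftharpoons C_4 .
\]
No two reaction vectors are parallel, and $X$ occurs in three reactions. The first reaction involves $X,E_1,C_1$, whose rows are pairwise non-proportional. So $\Gamma$ is not factorizable, and for suitable kinetics no norm is non-expansive. Deleting either the adaptor or the third receptor gives a weakly contractive network.

\subsection{Paper structure}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:conditions} translates contractivity into a statement about projections. Sections~\ref{sec:reversible} and~\ref{sec:irreversible} treat reversible and irreversible networks, and Section~\ref{sec:proofs} assembles the main theorems.

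\section{Background and Notation}\label{sec:background}

A network is a real matrix $\Gamma$ with $n$ rows and no zero row or column, each column being labeled reversible or irreversible. Species $i$ is a \emph{reactant} of reaction $j$ if $\Gamma_{ij}<0$ and a \emph{product} if $\Gamma_{ij}>0$. Write $S=\im\Gamma$. The \emph{classes} are the sets $(x+S)\cap\R^n_{\ge0}$ with $x$ positive. The network is \emph{conservative} if some positive vector is orthogonal to $S$.

\begin{define}
A pair $(i,j)$ is a \emph{pivot} if $\Gamma_{ij}<0$, or if $j$ is reversible and $\Gamma_{ij}\neq0$. Its \emph{projection} is
\[
\Pi_{ij}:S\to S,\qquad \Pi_{ij}z=z-\frac{z_i}{\Gamma_{ij}}\Gamma_j .
\]
We write $\mathcal S$ for the semigroup generated by these maps and the identity.
\end{define}

The \emph{$\mathcal{RI}$-graph} has an edge from reaction $j$ to reaction $k$ when $\Gamma_{ij}\ne0$ for some pivot $(i,k)$. We keep the standing assumptions of \cite{DAJS}: every species belongs to a pivot, and the bipartite graph joining $i$ to $j$ when $\Gamma_{ij}\neq0$ is connected. A reversible network then has a strongly connected $\mathcal{RI}$-graph.

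\subsection{Kinetics}

The dynamics are $\dot x=\Gamma R(x)$, with solutions assumed to exist for all $t\ge0$. A \emph{kinetics} is a $C^1$ map $R$ on $\R^n_{\ge0}$ with the following properties.
\begin{enumerate}
\item If $(i,j)$ is not a pivot, then $\partial_iR_j=0$. If it is, then $\Gamma_{ij}\partial_iR_j\le0$, strictly when all species on the same side of the reaction as $i$ are present.
\item An irreversible rate is nonnegative, and vanishes when a reactant is absent.
\item A reversible rate is nonpositive when a reactant is absent, and nonnegative when a product is absent.
\end{enumerate}
These conditions give $\dot x_i\ge-cx_i$ on bounded sets, so positive solutions stay positive.

\subsection{Contractivity}

A kinetics is \emph{weakly contractive} on a class, for a norm on $S$, if the distance between any two distinct positive solutions in that class is strictly decreasing. It is \emph{non-expansive} if that distance is non-increasing. The network has one of these properties if every kinetics has it on every class, for some norm that may depend on both. A norm is \emph{universal} if every kinetics is non-expansive for it on every class.

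\section{Conditions for Weak Contractivity}\label{sec:conditions}

For positive weights $\rho=(\rho_e)$ indexed by the pivots, put $J(\rho)=\sum_e\rho_e(\Pi_e-I)$. On $S$, the Jacobian at a positive point has this form with $\rho_{ij}=|\Gamma_{ij}\partial_iR_j|$, and $J_0$ corresponds to $\rho\equiv1$.

\begin{lem}\label{lem:kinetics}
For any positive weights $\rho^1,\dots,\rho^k$, there are a kinetics and positive points $x^1,\dots,x^k$ in one class such that $\Gamma R$ is affine near $x^l$, with Jacobian $J(\rho^l)$ on $S$.
\end{lem}

\begin{proof}
Choose $v\in S$ with no zero coordinate. Put $x^l=(1,\dots,1)+l\epsilon v$, with $\epsilon>0$ so small that all coordinates exceed $1/2$. For each pivot choose a bounded positive $C^1$ function $h_{ij}$ with $h_{ij}'>0$, having constant slope $\rho^l_{ij}/|\Gamma_{ij}|$ near $x^l_i$. Let $\chi$ be $C^1$ and nondecreasing, with $\chi(0)=0$, $\chi>0$ on $(0,\infty)$ and $\chi=1$ on $[1/2,\infty)$. To a side $\Lambda$ of reaction $j$ assign the function
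\[
\Big(1+\sum_{i\in \Lambda}h_{ij}(x_i)\Big)\prod_{i\in \Lambda}\chi(x_i).
\]
Let $R_j$ be the function of the reactant side, minus that of the product side if $j$ is reversible. These rates are bounded and have the required properties.
\end{proof}

The next proposition builds on known ideas. Versions of (i) appear in \cite{BG14,Duv}, part (ii) is an analogue of \cite{BG17} for arbitrary norms, and the first assertion of (iii) is in \cite{Duv}. We need the sharper form below because the norm is allowed to depend on the kinetics.

\begin{prop}\label{prop:criterion}
\begin{enumerate}
\item[(i)] A norm is universal if and only if $\|\Pi_e\|\le1$ for every pivot $e$. Such a norm exists if and only if $\mathcal S$ is bounded.
\item[(ii)] If $J_0$ is invertible on $S$, every kinetics is weakly contractive for every universal norm. If it is singular, the network is not weakly contractive.
\item[(iii)] Suppose the $\mathcal{RI}$-graph is strongly connected. If $\mathcal S$ is bounded, then $J_0$ is invertible on $S$. If $\mathcal S$ is unbounded, the network is not non-expansive.
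\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose all $\|\Pi_e\|\le1$, and let $z(t)$ be the difference of two positive solutions in one class. Averaging the Jacobian along the segment between them gives $\dot z=J(\rho(t))z$, with $\rho(t)$ positive and continuous. Expand the solution in its Peano--Baker series. For $t_1<t_2$,
\begin{equation}\label{eq:PB}
z(t_2)=\sum_{r\ge0}\ \sum_{e_1,\dots,e_r}c_{e_1\dots e_r}\,\Pi_{e_r}\cdots\Pi_{e_1}z(t_1),
\end{equation}
where
\[
c_{e_1\dots e_r}=\exp\Big(-\int_{t_1}^{t_2}\sum_e\rho_e\Big)\int_{t_1<s_1<\dots<s_r<t_2}\prod_{l}\rho_{e_l}(s_l)\,ds .
\]
These coefficients are positive and sum to one, so $\|z(t_2)\|\le\|z(t_1)\|$.

Conversely, Lemma~\ref{lem:kinetics} shows that a universal norm satisfies $\|e^{tJ(\rho)}\|\le1$ for all $\rho$ and $t\ge0$. Let $\rho$ tend to the indicator of $e$, and use $e^{t(\Pi_e-I)}\to\Pi_e$ as $t\to\infty$. Finally, if $\mathcal S$ is bounded, then $\sup_{U\in\mathcal S}\|Uz\|_1$ is a norm in which all $\|\Pi_e\|\le1$.

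(ii) Suppose $\|z(t_2)\|=\|z(t_1)\|\ne0$ in a universal norm. Take a functional $\varphi$ of norm one with $\varphi(z(t_2))=\|z(t_2)\|$. By \eqref{eq:PB},
\begin{equation}\label{eq:flat}
\varphi(Uz(t_1))=\|z(t_1)\|\qquad\text{for all }U\in\mathcal S .
\end{equation}
The closed convex hull of $\mathcal Sz(t_1)$ is therefore compact, invariant, and does not contain $0$. The average of the $\Pi_e$ has a fixed point in it, and this point lies in $\ker J_0$.

Conversely, let $0\ne z\in S\cap\ker J_0$. Lemma~\ref{lem:kinetics} with $\rho\equiv1$ gives two solutions whose difference is a constant multiple of $z$ for a short time.

(iii) A nonzero $\mathcal S$-invariant subspace contains some $z$ with $z_i\ne0$, and hence contains $\Gamma_j$ for a pivot $(i,j)$. Following the edges of the $\mathcal{RI}$-graph, it contains every column. Thus $\mathcal S$ acts irreducibly on $S$.

Suppose $\mathcal S$ is bounded and $J_0$ is singular. The two solutions just constructed give \eqref{eq:flat} with $z=z(t_1)\ne0$. The span of $\{Uz-z:U\in\mathcal S\}$ is then a nonzero invariant subspace of $\ker\varphi$, which is impossible.

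Now suppose $\mathcal S$ is unbounded. We use Burnside's trace argument. The span of $\mathcal S$ is an irreducible algebra containing the rank one map $I-\Pi_e$. It therefore contains all rank one maps, and equals $\operatorname{End}(S)$. Choose a basis $U_1,U_2,\dots$ of this algebra from $\mathcal S$. If all elements of $\mathcal S$ had spectral radius at most one, the traces of $UU_l$ would be bounded for $U\in\mathcal S$, and so $\mathcal S$ would be bounded. Hence some $\Pi_{e_k}\cdots\Pi_{e_1}$ has spectral radius greater than one. By continuity, so does $e^{tJ(\rho^k)}\cdots e^{tJ(\rho^1)}$ for suitable $t$ and positive $\rho^l$. If the kinetics of Lemma~\ref{lem:kinetics} were non-expansive on its class in some norm, each factor would have norm at most one. This is a contradiction.
\end{proof}

\section{Reversible Networks}\label{sec:reversible}

Sufficiency of the factorization is essentially the result of \cite{DAJS}. It has a short proof in the present language.

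\begin{lem}\label{lem:sufficient}
A network with factorizable $\Gamma$ has a universal polyhedral norm.
\end{lem}

\begin{proof}
The matrix $P$ is injective and $Q$ is surjective, so $P$ identifies $\im N$ with $S$. Under this identification each $\Pi_{ij}$ becomes a map $v\mapsto v-(v_k/N_{kl})N_l$ with $N_{kl}\ne0$.

If the columns of $N$ have at most two nonzero entries, this map sets $v_k$ to zero and changes at most one other coordinate, by $\pm v_k$. It does not increase $\|v\|_1$.

If the rows have at most two nonzero entries, write $v=N\xi$. The map replaces $\xi_l$ by $0$ or by $\pm\xi_{l'}$ for some $l'\neq l$. It does not increase $\min\{\|\xi\|_\infty:N\xi=v\}$.
\end{proof}

\subsection{Two obstructions}

In a finite-dimensional normed space, let $f$ be a functional and $g$ a vector. Call $(f,g)$ a \emph{good pair} if $f(g)\ne0$ and the projection $\Pi(f,g)x=x-f(x)g/f(g)$ has norm at most one. This property is unaffected by rescaling $f$ or $g$.

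\begin{lem}\label{lem:cycle}
Let $k\ge2$ and take indices modulo $k$. Suppose all pairs $(f_l,g_l)$ and $(f_{l+1},g_l)$ are good, and all other values $f_{l'}(g_l)$ vanish. Then $\prod_l|f_l(g_l)|=\prod_l|f_{l+1}(g_l)|$.
\end{lem}

\begin{proof}
The matrix $(f_{l'}(g_l))$ has determinant $\prod f_l(g_l)\pm\prod f_{l+1}(g_l)$, so we may assume it is invertible. Let $b_1,\dots,b_k$ be the basis of $\operatorname{span}\{g_l\}$ dual to the $f_l$. Then $g_l=f_l(g_l)b_l+f_{l+1}(g_l)b_{l+1}$. The map $\Pi(f_l,g_l)$ sends $f_l(g_l)b_l$ to $-f_{l+1}(g_l)b_{l+1}$, and $\Pi(f_{l+1},g_l)$ sends it back. Hence $|f_l(g_l)|\,\|b_l\|=|f_{l+1}(g_l)|\,\|b_{l+1}\|$. Multiply over $l$.
\end{proof}

\begin{lem}\label{lem:square}
Suppose the four pairs $(f_p,g_q)$, $p,q\in\{1,2\}$, are good and the matrix $(f_p(g_q))$ is singular. Then $f_1,f_2$ are proportional or $g_1,g_2$ are proportional.
\end{lem}

\begin{proof}
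Rescale so that all four values are $1$. On $\ker f_2$, the product $\Pi(f_2,g_2)\Pi(f_1,g_1)$ is $x\mapsto x+f_1(x)(g_2-g_1)$. Both functionals vanish on $g_2-g_1$, so the $r$th power is $x\mapsto x+rf_1(x)(g_2-g_1)$. These powers are bounded only if $g_1=g_2$ or $f_1$ vanishes on $\ker f_2$.
\end{proof}

\subsection{Necessity of the factorization}

\begin{prop}\label{prop:necessary}
If a reversible network has bounded $\mathcal S$, then $\Gamma$ is factorizable.
\end{prop}

\begin{proof}
Give $S$ a universal norm. Regard the rows of $\Gamma$ as the coordinate functionals on $S$, and the columns as vectors in $S$. Every nonzero entry then comes from a good pair. Keep one row and one column from each proportionality class. The resulting submatrix $\Gamma'$ has a connected bipartite graph, and $\Gamma=P\Gamma'Q$ with $P,Q^t\in\mathcal P$. It suffices to rescale the rows and columns of $\Gamma'$ so that it lies in $\mathcal N$.

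By Lemma~\ref{lem:cycle}, the alternating sum of $\log|\Gamma'_{ij}|$ vanishes around every chordless cycle. Splitting along chords, it vanishes around every cycle. We can therefore rescale so that all entries lie in $\{-1,0,1\}$.

Suppose that some column $g$ and some row $f$ both have at least three nonzero entries. Choose them as close as possible in the bipartite graph, and let
\[
g=g^0,\ f^0,\ g^1,\ f^1,\ \dots,\ g^k,\ f^k=f\qquad(k\ge0)
\]
be a shortest path. By minimality, its interior vertices have degree two. Choose two further neighbors $f_1,f_2$ of $g$, and two further neighbors $g_1,g_2$ of $f$. The path and these four edges form a tree, so we can change signs to get
\[
f_p(g)=1,\qquad f^l(g^l)=1,\qquad f^l(g^{l+1})=-1\ \ (l<k),\qquad f(g_q)=-1 .
\]
Put $a_{pq}=f_p(g_q)\in\{-1,0,1\}$. If $a_{1q}=a_{2q}\neq0$, then $f_1,f_2,g,g_q$ contradict Lemma~\ref{lem:square}. If $a_{p1}=a_{p2}\neq0$, then $f_p,f,g_1,g_2$ do. Thus
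\begin{equation}\label{eq:norepeat}
\text{no row or column of }(a_{pq})\text{ repeats a nonzero value.}
\end{equation}

Let $H=\bigcap_l\ker f^l$ and $w_q=g^0+\dots+g^k+g_q$, so that $w_q\in H$. Apply to $x\in H$ the projections
\[
\Pi(f_p,g^0),\ \Pi(f^0,g^1),\ \dots,\ \Pi(f^{k-1},g^k),\ \Pi(f^k,g_q)
\]
in this order. Each one subtracts $f_p(x)$ times its column. Hence
\[
U_{pq}x=x-f_p(x)w_q
\]
has norm at most one on $H$. Moreover $f_p(w_q)=b_{pq}$, where $b_{pq}=1+a_{pq}$.

If $b_{pq}=0$, then $U_{pq}^rx=x-rf_p(x)w_q$, which forces $w_q=0$ or $f_p|_H=0$. Then $(b_{pq})$ has a zero column or a zero row, contrary to \eqref{eq:norepeat}. So every $b_{pq}$ is $1$ or $2$. Accordingly, $\Pi(f_p|_H,w_q)$ equals $U_{pq}$ or $(I+U_{pq})/2$, and all four pairs $(f_p|_H,w_q)$ are good in $H$.

Lemma~\ref{lem:cycle} now gives $b_{11}b_{22}=b_{12}b_{21}$. By \eqref{eq:norepeat}, no row or column of $(b_{pq})$ contains two $2$'s, so all $b_{pq}=1$. Lemma~\ref{lem:square} then gives $w_1=w_2$ or $f_1|_H=f_2|_H$. In the first case $g_1=g_2$. In the second, $f_1-f_2=\sum_lc_lf^l$, and evaluating successively at $g^0,\dots,g^k$ shows that every $c_l$ is zero. Both conclusions contradict the choice of $\Gamma'$.
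\end{proof}

The proof yields a polynomial time test. Merge proportional rows and columns, and rescale so that the entries on a spanning tree are $\pm1$. The matrix $\Gamma$ is factorizable exactly when the result lies in $\mathcal N$.

\section{Irreversible Networks}\label{sec:irreversible}

An instance of Post's correspondence problem consists of pairs of words $(\alpha_a,\beta_a)$ over the alphabet $\{1,2\}$. A \emph{solution} is a nonempty sequence $a_1\dots a_r$ with $\alpha_{a_1}\cdots\alpha_{a_r}=\beta_{a_1}\cdots\beta_{a_r}$. Neary \cite{Nea} proved that solvability is undecidable for five pairs. From such an instance we build a network whose semigroup is bounded exactly when there is no solution.

Write $\sigma(v)$ for the sum of the coordinates of a vector $v$, and $\tau(y)$ for the last coordinate of $y\in\R^8$.

\subsection{The network}

We begin with the usual matrix encoding of words, which goes back to Paterson \cite{Pat} and is standard for probabilistic automata. Read words as numerals in base three. Distinct words have distinct values. If $U,V$ are the values of the two concatenations, then appending the pair $a$ acts linearly on $(U^2,UV,V^2,U,V,1)$.

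For $1\le a\le5$, let $M_a$ act in this way on the first six coordinates of $\R^8$ and set the last two to zero. Put
\[
y^*=e_6+e_7,\qquad M_0y=\big(y_6-y_7-2(y_1-2y_2+y_3)\big)e_8 .
\]
For $a_1,\dots,a_r\neq0$, the number $\tau(M_0M_{a_r}\cdots M_{a_1}y^*)$ equals $0$ if $r=0$ and $1-2(U-V)^2$ otherwise. It is positive exactly when $a_1\dots a_r$ is a solution. Since $M_ae_8=0$ for all $a$, every other product gives $\tau=0$. Hence
\begin{equation}\label{eq:nosolution}
\text{if there is no solution, then $\tau(My^*)\le0$ for every product $M$ of $M_0,\dots,M_5$.}
\end{equation}
This includes the empty product. Rescale by positive rationals so that $\|y^*\|_1\le\frac12$ and each $M_a$ has $\ell_1$ operator norm at most $\frac12$.

Next we embed these matrices in stochastic ones, following Turakainen's idea \cite{Tur}. For $\mu=(\mu',\mu'')\in\R^8\times\R^8$, call $\sig\mu=\mu'-\mu''$ the \emph{signal} of $\mu$. Let $\uu=\frac1{16}(1,\dots,1)\in\R^{16}$ and $\iota(y)=\frac1{32}(y,-y)$. Then $\sig\uu=0$ and $\sig\iota(y)=y/16$. Define
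\[
T\mu=\sigma(\mu)\uu+\iota(\sig\mu),\qquad
T_a\mu=\sigma(\mu)\uu+\iota\big(M_a\sig\mu+[a=0]\,\sigma(\mu)y^*\big),
\]
where $[a=0]$ is $1$ if $a=0$ and $0$ otherwise. These matrices have column sums $1$ and entries at least $1/32$. Fix
\[
\theta=10^{-9},\qquad \kappa=\frac{\theta}{1-\theta},\qquad G=1+2\kappa,\qquad
\lambda_i=\frac\kappa4\big(1-\tau(\sig e_i)\big)\in\Big[0,\frac\kappa2\Big].
\]

The species are three \emph{layers} $A_i,B_i,C_i$ with $1\le i\le16$, together with $Z_0,\dots,Z_5$, $X_1,X_2,X_3$ and $Y$. Write $\mu\cdot A=\sum_i\mu_iA_i$. For $1\le i\le16$ and $0\le a\le5$, the reactions are
\begin{align*}
A_i&\to\tfrac12(T_ae_i)\cdot B+\tfrac1{10}\textstyle\sum_{b\ne a}Z_b,\tag{R1}\\
B_i&\to\tfrac12(Te_i)\cdot C+\tfrac12Z_a,\tag{R2}\\
C_i&\to(\tfrac12Te_i-\lambda_i\uu)\cdot A+\lambda_i\uu\cdot B+\tfrac1{24}\textstyle\sum_bZ_b+\tfrac1{12}(X_1+X_2+X_3)+\tfrac{1-3\theta}{12}Y,\tag{R3}\\
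Z_a&\to\uu\cdot A,\tag{R4}\\
X_3&\to\uu\cdot A+\theta Y,\qquad X_3\to\uu\cdot B+\theta Y,\tag{R5}\\
X_1+Y&\to X_2,\qquad X_2\to X_3.\tag{R6}
\end{align*}
We call $a$ the \emph{letter} of (R1) and (R2). There are $58$ species and $218$ reactions.

Call the $57$ species other than $Y$ \emph{sites}, and let $z\in\R^3$ be the part of a vector $x$ at $X_1,X_2,X_3$. Every reaction conserves the sum over the sites, and also $x_Y-z_1+\theta\sigma(z)$. The sum of these two functionals has positive coefficients, so the network is conservative.

Every site can be reached from every other by passing from reactants to products. Hence the $\mathcal{RI}$-graph is strongly connected. It also follows, by the maximum principle, that a functional of the sites which vanishes on all reaction vectors is a multiple of $\sigma$. We may thus identify $S$ with $\{x\in\R^{57}:\sigma(x)=0\}$, where $x_Y=z_1-\theta\sigma(z)$.

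A pivot at a site $u$ \emph{fires} $u$: it maps $x$ to $x+x_u(p-e_u)$, where $p$ is the probability vector of product sites. The one remaining pivot, at $Y$, changes only $z$, by
\[
Lz=z-\big(z_1-\theta\sigma(z)\big)(e_1-e_2).
\]

The design is as follows. A positive and a negative mass chase each other around $A\to B\to C\to A$, and firing out of turn makes them cancel. The mass that is waiting marks one site $Z_a$, which obliges all sixteen sites of $A$ to use the same letter. The map $L$ creates a little mass of both signs. The term $\lambda_i\uu\cdot B$ cancels this gain exactly, apart from a multiple of $\tau$ of the signal.

\subsection{A norm for the sites $X_1,X_2,X_3$}

\begin{lem}\label{lem:W}
There is a norm $W$ on $\R^3$ with $\|z\|_1\le W(z)\le G\|z\|_1$ such that:
\begin{enumerate}
\item[(a)] the three projections belonging to (R6) do not increase $W$;
\item[(b)] $W(z-z_3e_3)+|z_3|\le W(z)$;
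\item[(c)] if $\|z\|_1\le3$, $|z_j|\ge0.01$ and $\epsilon\ge0$, then $W(z+\epsilon\sgn(z_j)e_j)\ge W(z)+0.995\,\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Give weight $G$ to $e_1,e_2,e_3$ and to $h=e_3+\theta(e_1-e_2)$. Give weight $G+1$ to the three vectors $e_i-e_j$ with $i<j$. Let $W(z)$ be the least weighted $\ell_1$ norm of the coefficients in a representation of $z$ by these seven vectors. Each weight is at least the $\ell_1$ norm of its vector, which gives the two bounds. It suffices to check (a) and (b) on the seven vectors. Their images are
\[
\begin{array}{c|ccc}
 & \text{fire }X_1 & \text{fire }X_2 & L\\ \hline
e_1 & e_2 & e_1 & \theta e_1+(1-\theta)e_2\\
e_2 & e_2 & e_3 & \theta e_1+(1-\theta)e_2\\
e_3 & e_3 & e_3 & h\\
h & e_3 & \theta e_1+(1-\theta)e_3 & h\\
e_1-e_2 & 0 & e_1-e_3 & 0\\
e_1-e_3 & e_2-e_3 & e_1-e_3 & e_2-e_3\\
e_2-e_3 & e_2-e_3 & 0 & e_2-e_3
\end{array}
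\]
This proves (a). In (b) the only nontrivial case is $h$, where $\theta(G+1)+1=G$.

For (c), take a linear functional $\psi\le W$ with $\psi(z)=W(z)$. Its coordinates satisfy $|\psi_i|\le G$, so
\[
|z_j|(G-\psi_j\sgn z_j)\le\sum_i|z_i|(G-\psi_i\sgn z_i)=G\|z\|_1-W(z)\le3(G-1).
\]
Therefore $\psi_j\sgn z_j\ge0.995$, and (c) follows from $W\ge\psi$.
\end{proof}

\subsection{Instances with a solution}

\begin{lem}\label{lem:yes}
If the instance has a solution, then $\mathcal S$ is unbounded.
\end{lem}

\begin{proof}
Let $s=\pm1$. Start from the vector equal to $-s\mu$ on $A$, to $s\nu$ on $B$ and to zero elsewhere, where $\sigma(\mu)=\sigma(\nu)=m$. Choose a letter $a$ and do the following.
\begin{enumerate}
\item Fire all of $B$ with letter $a$. This puts $s\phi$ on $C$, where $\phi=\frac12T\nu$.
\item Alternately fire all of $A$ with letter $a$, and all $Z_b$ with $b\ne a$. In the limit these sites are empty, and $B$ carries $-\frac s2T_a(\mu+m\uu)$.
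\item Fire all of $C$ and then all $Z_b$. Fire $X_1$ and $X_2$, so that $z=\frac{sm}8e_3$.
\item Apply $L$, fire $X_3$ into $A$, fire $X_2$, fire $X_3$ into $B$, and fire $X_1$ and $X_2$. This turns $e_3$ into $\theta e_3$, sending $1$ to $A$ and $-\theta$ to $B$. Repeat. In the limit, $A$ receives $(1+\kappa)sm/8$ and $B$ receives $-\kappa sm/8$, both spread uniformly.
\end{enumerate}
The result lies in the closure of the orbit of the starting vector. It has the same form, with sign $-s$ and new data $\mu',\nu',m'$. Since $\sum_i\lambda_i\phi_i=\kappa m/8-\frac\kappa4\tau(\sig\phi)$, we find
\[
m'=m+2^{-7}\kappa\,\tau(\sig\nu),\qquad \sig\mu'=2^{-10}\sig\nu,\qquad
\sig\nu'=2^{-5}\big(M_a\sig\mu+2[a=0]\,m\,y^*\big).
\]

Let $w$ be a solution, and begin with $\mu=\nu=\uu$. In odd repetitions of the procedure use the successive letters of $0w0w0\dots$, and in even repetitions use the letter $1$. Then $\tau(\sig\nu)=0$ except just after a letter $0$ that follows a copy of $w$. At those times it is a fixed positive multiple of the value of $m$ at the preceding letter $0$. So $m$ never decreases, and it increases infinitely often by an amount bounded away from zero.
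\end{proof}

\subsection{Instances without a solution}

Define a norm on $S$ by
\[
\Phi(x)=W(z)+\sum_{u\notin\{X_1,X_2,X_3\}}|x_u| .
\]
It satisfies $\|x\|_1\le\Phi(x)\le G\|x\|_1$.

\begin{lem}\label{lem:no}
If the instance has no solution, every element of $\mathcal S$ has operator norm at most $K=1.001$ with respect to $\Phi$.
\end{lem}

\begin{proof}
We use induction on the number of factors. Fix a product $U$ and a vector $x^0$ with $\Phi(x^0)=2$, and put $\delta=10^{-4}$. We carry a vector $x$, initially $x^0$, through the factors of $U$, occasionally setting a summand aside. By induction, the later factors enlarge such a summand by at most the factor $K$.

\medskip\noindent\emph{Step 1: setting aside the cancellations.}
The projections of (R6) are applied unchanged. Consider the firing of a site $u$ by one of (R1)--(R5), with product vector $p$, and let $s=\sgn x_u$. The \emph{targets} are the sites with $p_v>0$, except that the sites of $B$ are not counted as targets of (R3). Every target has $p_v\ge0.01$.

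Put $\eta_v=0.01$ at $X_1,X_2,X_3$ and $\eta_v=0$ at other sites. As long as $x_u\ne0$ and some target has $sx_v<-\eta_v$, perform a \emph{discard}: replace $x$ by
\[
x-s\epsilon(e_u-e_v),\qquad \epsilon=\min(|x_u|,\,|x_v|-\eta_v).
\]
The firing sends the removed vector to $s\epsilon(p-e_v)$, which we set aside. Its norm is at most $1.98G\epsilon\le1.981\epsilon$.

Then fire what is left at $u$. If $m=|x_u|>0$, call this a \emph{clean firing} of sign $s$ and size $m$. A clean firing of a site $C_i$ is a \emph{readout}. It is \emph{regular} if $sx_v\le-\kappa m$ at every site $v$ of $B$. In an irregular readout, we deliver the part $sm\lambda_i\uu$ to $A$ instead of $B$ and set the difference aside. That difference has norm at most $\kappa m$.

Define the \emph{gain} of a readout of $C_i$ to be $\frac\kappa2m\,\tau(\sig e_i)$ if it is regular, and $\frac\kappa2m$ otherwise. Let $\Delta$ be the sum of the discarded amounts $\epsilon$ so far. Let $E$ be the sum of the gains, and $E'$ the total norm set aside at irregular readouts. Stop after the first factor at which $\Delta>\delta$ or $\Phi(x)\notin[1.9,2.1]$, if there is one. After each factor, up to and including that one,
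\begin{equation}\label{eq:ledger}
\Phi(x)\le2-1.995\,\Delta+E .
\end{equation}
Indeed, emptying $u$ lowers $\Phi$ by at least the original $|x_u|$, by Lemma~\ref{lem:W}(b). Each discard lowers it by a further $0.995\epsilon$ at $v$, by Lemma~\ref{lem:W}(c). Delivering the remaining amount $m$ raises it by at most $m$, except in a readout. There the sites $X_j$ add at most $(G-1)m/4=\kappa m/2$ more, and regularity saves $2\lambda_im$. The excess over $m$ is thus at most the gain.

\medskip\noindent\emph{Step 2: reduction to a bound on the gains.}
It suffices to prove that, after each factor up to the stop,
\begin{equation}\label{eq:goal}
E\le10\kappa,\qquad E'\le10\kappa .
\end{equation}
These bounds exclude $\Phi(x)>2.1$. If we stop, induction gives $\Phi(Ux^0)\le K(\Phi(x)+1.981\Delta+E')$. When $\Delta>\delta$, this is at most $K(2-0.014\delta+20\kappa)\le2K$ by \eqref{eq:ledger}. Otherwise $\Phi(x)<1.9$, and it is at most $K(1.9+2\delta+10\kappa)\le2K$. If we never stop, then
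\[
\Phi(Ux^0)\le\Phi(x)+K(1.981\Delta+E')\le2+21\kappa\le2K .
\]

The factor at which we stop contains at most one readout, of size at most $1.05$. We now examine the earlier factors, regarded as a sequence of discards, clean firings and projections of (R6). Throughout this sequence the total discarded amount is at most $\delta$. The positive and negative parts of $x$ have equal mass, and at every firing this mass lies between $0.94$ and $1.05$. The sequence may end at any point of the description below.

\medskip\noindent\emph{Step 3: blocking.}
A layer is \emph{pure} if it does not contain entries of both signs. It \emph{holds} $s$ if it is pure, nonzero and of sign $s$. A clean firing leaves the layer it targets pure, and no later operation destroys purity. We use two facts repeatedly.
\begin{enumerate}
\item[(F1)] An entry of sign $s$ at a target outside $X_1,X_2,X_3$ prevents a clean firing of sign $-s$.
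\item[(F2)] If $C$ is pure, then at a readout of sign $s$ the layer $B$ contains mass at least $0.9$ of sign $-s$.
\end{enumerate}
The first is the definition of a clean firing. For the second, there is no mass of sign $-s$ in $A$, in $C$ or at the sites $Z_b$, and there is at most $0.03$ at the sites $X_j$.

Mass that cannot be fired is lost only through discards or, in $B$, through regular readouts. A regular readout of size $m$ removes from $B$ a multiple of $\uu$ of mass at most $\kappa m/2$.

\medskip\noindent\emph{Step 4: synchronization.}
Say that $x$ is \emph{synchronized with sign $s$} if $C$ is empty, $B$ holds $s$ with mass at least $0.8$, and $A$ holds $-s$ with mass at least $0.15$. We claim that the readouts preceding the first synchronized state have total size less than $6$.

As long as $B$ or $C$ has never been targeted by a clean firing, the readouts use only mass initially in these two layers. So when their total size first exceeds $2$, it is at most $3.05$ and all three layers are pure.

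Let the next readout have sign $s$. By (F2), $B$ holds $-s$ with mass at least $0.9$. Until $B$ is empty, no mass of sign $s$ enters $C$, and by (F2) there is no readout of sign $-s$. The readouts in this period therefore have total size at most $1.05$. At its end, $C$ holds $-s$ with mass at least $0.44$.

The following readout has sign $-s$, and at that time $B$ holds $s$ with mass at least $0.9$. By (F1), $B$ cannot be fired until $C$ is empty, and in the meantime the mass delivered to $A$ cannot be fired either. The readouts that empty $C$ thus have total size at most $1.05$. They leave mass at least $0.43\cdot0.49-\delta>0.15$ in $A$. The state is now synchronized with sign $s$, which proves the claim.

\medskip\noindent\emph{Step 5: one round.}
Starting from a synchronized state of sign $s$, there are three stages.

\emph{Stage I lasts until $B$ is empty.} The layer $A$ cannot be fired, so it continues to hold $-s$. Hence mass of sign $s$ cannot be fired from $C$ or from any $Z_b$, and there are no readouts. At the end, $C$ holds $s$ with mass at least $0.39$, and some $Z_a$ carries mass at least $0.06$ of sign $s$. Fix this letter $a$.

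\emph{Stage II lasts until $A$ is empty.} Neither $C$ nor $Z_a$ can be fired. So there are no readouts, and mass of sign $-s$ cannot be fired from $B$. Every clean firing of $A$ uses the letter $a$, since all other letters target $Z_a$. At the end, every site of $B$ has sign $-s$ and size at least $(0.15-\delta)/64-\delta>0.002$.

\emph{Stage III lasts until $C$ is empty.} The layer $B$ cannot be fired, so nothing enters $C$. The readouts have total size at most $1.05$, and the bound at the end of Stage II shows that they are all regular. Mass of sign $s$ cannot be fired from $A$.

Mass of sign $-s$ may still reach $A$ through (R4) or (R5) and be fired from there. At such a moment $A$ is pure, so all mass of sign $s$ that arrived there during this stage has been discarded. In particular, $Z_a$ has lost at most $\delta$ since the end of Stage I. Such a firing therefore also uses the letter $a$.

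At the end of Stage III, $B$ has mass at least $0.8$ by (F2), and $A$ holds $s$ with mass at least $0.38\cdot0.49-\delta>0.15$. The state is synchronized with sign $-s$, and a new round begins.

\medskip\noindent\emph{Step 6: the signals.}
Fix a sign $s$, and describe the mass of that sign in each layer by a nonnegative vector. By Step 5, the two rounds following a synchronized state of sign $s$ split into three windows:
\begin{itemize}
\item Stages I and II, in which this mass is fired only from $B$ to $C$;
\item Stage III and the next Stage I, in which it is fired only from $C$ to $A$;
\item the next Stages II and III, in which it is fired only from $A$ to $B$, with a single letter $a$.
\end{itemize}
Within the layers, this mass lies entirely in the source at the start of a window, and entirely in the destination at the end. Apart from these firings and the discards, the layers change only by multiples of $\uu$, which have zero signal.

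Let $\phi\geq 0$ list the total amounts of sign $s$ fired from the sixteen source sites during a window. Then $\sig\phi$ is the initial signal of the source. The final signal of the destination is $2^{-5}\sig\phi$ in the first two windows, and
\[
2^{-5}\big(M_a\sig\phi+[a=0]\,\sigma(\phi)y^*\big)
\]
in the third. Each of these statements holds up to an error whose $\ell_1$ norm is at most the mass of sign $s$ discarded from the layer concerned during the window.

Let $y_k$ be $\sig\phi$ for the $k$th completed Stage III whose readouts have sign $s$. Combining three windows gives
\[
y_{k+1}=2^{-15}M_{a_k}y_k+c_ky^*+r_k,\qquad c_k\ge0,\qquad \sum_k\|r_k\|_1\le\delta,\qquad \|y_1\|_1\le1.05 .
\]
Unroll this recurrence. By \eqref{eq:nosolution}, every term that originates in some $c_ky^*$ contributes a nonpositive amount to $\tau$. The remaining terms decay geometrically, so
\[
\sum_k\tau(y_k)\le2(1.05+\delta).
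\]
The gains in these stages add up to $\frac\kappa2\sum_k\tau(y_k)\le1.1\kappa$. The same bound holds for the other sign.

All other readouts occur before synchronization, in an unfinished Stage III, or in the factor at which we stop. Their total size is at most $6+1.05+1.05=8.1$, and they include every irregular readout. Hence $E\le2.2\kappa+4.05\kappa$ and $E'\le8.1\kappa$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (b) follows from Lemma~\ref{lem:sufficient} and Proposition~\ref{prop:criterion}. For (a), recall that a reversible network has a strongly connected $\mathcal{RI}$-graph. If $\Gamma$ is factorizable, the network is weakly contractive by (b), and hence non-expansive. If it is non-expansive, then $\mathcal S$ is bounded by Proposition~\ref{prop:criterion}(iii), and $\Gamma$ is factorizable by Proposition~\ref{prop:necessary}.
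\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
The network (R1)--(R6) is computable from the instance and has the stated form. If the instance has no solution, Lemma~\ref{lem:no} and Proposition~\ref{prop:criterion} show that it is weakly contractive. If there is a solution, Lemma~\ref{lem:yes} and Proposition~\ref{prop:criterion}(iii) show that it is not even non-expansive. Deciding either property would therefore decide Post's problem for five pairs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nopoly}]
Fix a Boolean combination of polynomial inequalities of given degrees, with undetermined coefficients. The statement that some choice of coefficients defines the unit ball of a norm on $S$ preserved by every $\Pi_e$ is a first-order sentence over the reals. It is decidable by Tarski's theorem \cite{Tar}. Hence the rational networks with a universal semialgebraic norm can be enumerated.

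If every unsolvable instance produced such a network, both the solvable and the unsolvable instances could be enumerated, and Post's problem would be decidable. So some unsolvable instance produces a network with no universal semialgebraic norm. By Lemma~\ref{lem:no} and Proposition~\ref{prop:criterion}, that network is weakly contractive in a universal norm.
\end{proof}

\section{Discussion}

For reversible networks, the two families of \cite{DAJS} are the only ones, and an $\ell_1$ norm on species or an $\ell_\infty$ norm on reactions always suffices. For irreversible networks, no terminating test is complete, and a search restricted to polyhedral norms misses some weakly contractive networks.

The construction uses non-unit stoichiometric coefficients in an essential way. If all entries of $\Gamma$ lie in $\{-1,0,1\}$, the projections preserve a lattice. Then $\mathcal S$ is bounded exactly when it is finite, as observed in \cite{BDG}, and finiteness is decidable \cite{MS}. We leave open the complexity of that case, and whether it has an explicit classification when some reactions are irreversible.

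\end{document}
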